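\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\Tor}{{\operatorname{Tor}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ind}{ind}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\epsilon}{\varepsilon}
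\swapnumbers
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Generalized Jacobians of arbitrary level]
{Rational torsion of generalized modular and Drinfeld modular Jacobians\\ at every level and every prime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\tJ$ be the generalized Jacobian of the modular or Drinfeld modular curve $X_0(N)$ whose modulus is the reduced cuspidal divisor. For every level $N$ and every prime $\ell$, we give a closed formula for the $\ell$-primary rational torsion of $\tJ$ modulo that of its torus. For Drinfeld modular curves we determine the whole torsion subgroup, including its parts at the characteristic and at the divisors of $q^2-1$. Over $\Q$ we determine the whole $\ell$-primary part whenever $\ell^2\nmid N$, including $\ell=2$. The structure turns out to depend on the power residue symbols between the prime factors of $N$. Wei and Yamazaki treated square free level after inverting $6$, respectively $q(q^2-1)$.
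\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and overview}
Yamazaki and Yang \cite{YY} began the study of the rational torsion of the generalized Jacobian $\tJ$ of $X_0(N)$ with cuspidal modulus, mainly for prime power level. Wei and Yamazaki \cite{WY} computed this group for square free $N$, after inverting $6$ over $\Q$ and $q(q^2-1)$ over $\F_q(t)$. They have supplements at $3\nmid N$ and at the odd divisors of $q+1$. Curc\'o-Iranzo computed the $\ell$-primary part over $\Q$ when $N$ and $\ell$ are odd and $\ell^2\nmid 3N$ \cite{CI1}, and over $\F_q(t)$ when $N$ is a prime power and $\ell\nmid q(q^2-1)$ \cite{CI2}.

Here we allow any level and invert no prime. A new phenomenon occurs at the primes dividing the number of roots of unity of the base field. There the group is not determined by the norms and multiplicities of the prime factors of $N$: their mutual power residue symbols also enter.

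The computation starts from the fact that the rational torsion of the usual Jacobian is cuspidal. Over $\Q$ this is a recent theorem of Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ}, which we quote. Over $\F_q(t)$ special cases are in \cite{Pal,PW2,Ho1}, and we include a proof of the general statement.

\subsection{Main results}\label{sec:main}
We treat two cases together.
\begin{itemize}
\item[(NF)] $F=\Q$, $A=\Z$, $A_+=\Z_{>0}$, $w=2$ and $k=12$.
\item[(FF)] $F=\F_q(t)$, $A=\F_q[t]$, $A_+$ is the set of monic polynomials, $w=q-1$, $k=q^2-1$ and $|a|=q^{\deg a}$.
\end{itemize}
Let $N\in A_+$ be any element other than $1$, and let $D$ be the set of its divisors in $A_+$. The letter $p$ denotes a prime in $A_+$. Put $n_p=\ord_pN$, and let $\omega(d)$ be the number of distinct prime factors of $d$.

Let $X=X_0(N)$ over $F$, let $C$ be its reduced divisor of cusps, and let $J$ and $\tJ$ be its Jacobian and its generalized Jacobian with modulus $C$. The closed points of $C$ are indexed by $c\in D$; write $F_c$ for their residue fields. Denoting by $M$ the image of $\tJ(F)_\Tor$ in $J(F)$, we have an exact sequence
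\begin{equation}\label{eq:ext}
0\to\mu_C:=\prod_{c\ne N}(F_c^\times)_\Tor\to\tJ(F)_\Tor\to M\to0 .
\end{equation}
The factor at $c$ is cyclic of order $\operatorname{lcm}(2,(c,N/c))$ in (NF), and is $\F_q^\times$ in (FF).

\begin{theorem}\label{thm:0}
If $N$ is a prime power, then $\tJ(F)_\Tor=\mu_C$.
\end{theorem}

Assuming cuspidality, this was shown in \cite{YY} for powers of a prime $\ge5$ and in \cite{CI2} in (FF). It is the case $\omega(N)=1$ of the next theorem.

Fix a prime number $\ell$. We write $\{\ell\}$ for $\ell$-primary parts, and in the following definitions divisibility and greatest common divisors of numbers are taken in $\Z_\ell$. Let $p_1,\dots,p_s$ be those prime factors of $N$ for which $\ell\nmid|p_i|$. Put $a_i=|p_i|-1$ and $b_i=|p_i|+1$. Since $(a_i,b_i)=(2)$, we can follow Yoo \cite{Yoo} and number the primes so that
\[ a_1\mid a_2\mid\dots\mid a_s,\qquad b_s\mid\dots\mid b_2\mid b_1 .\]
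For a set $I$ of indices, $a_I$, $b_I$, $p_I$ denote the products over $I$, and $I_m=\{1,\dots,m\}$. Put
\[ h=\begin{cases}k/(k,a_1,\dots,a_s)&\text{if }\ell^2\nmid|N|,\\ 1&\text{otherwise,}\end{cases}\qquad h_m=(h,b_2\cdots b_m).\]
For $d\in D$ put $h(d)=h$ if $d=1$; $h(d)=12$ if we are in (NF) and $d\in\{\ell,\ell^2\}$; and $h(d)=1$ otherwise. Put also
\[ \kappa(d)=\prod_{p\mid d}(|p|^2-1)\prod_{p\mid N}|p|^{\epsilon(n_p,\ord_pd)},\]
where $\epsilon(n,0)=n-1$, $\epsilon(n,1)=\epsilon(n,2)=0$, and $\epsilon(n,i)=\max(i-1,n-i+1)$ for $i\ge3$.

Let $\omega(d)\ge2$. Write $d=d^*p_I$ with $I=\{i\mid\ord_{p_i}d=1\}$, and let $m=|I|$. If $d^*=1$, define
\[
\beta(d)=\begin{cases}
b_1b_2/h_2&\text{if }I=I_2,\\
b_{m-1}b_m&\text{if }I=I_m,\ m\ge3,\\
b_{m-1}&\text{if }I=I_{m-1}\cup\{j\},\ j>m,\\
b_{m+1}&\text{if }I=I_{m+1}\setminus\{i\},\ 1<i<m,\\
b_{m+1}h_m/h_{m+1}&\text{if }I=I_{m+1}\setminus\{1\}.
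\end{cases}
\]
If $\omega(d^*)=1$ and $I$ consists of the $m$ smallest indices $i$ with $p_i\nmid d^*$, define
\[ \beta(d)=b_j\,\frac{(h(d^*),b_{I\setminus\{j\}})}{(h(d^*),b_I)},\qquad j=\max I. \]
In all remaining cases put $\beta(d)=1$.

\begin{theorem}\label{thm:1}
In both {\rm(NF)} and {\rm(FF)}, for every $N$ and every $\ell$,
\[ M\{\ell\}\cong\bigoplus_{d\in D,\ \omega(d)\ge2}\Z_\ell/\nu(d),\qquad \nu(d):=\frac{\kappa(d)}{wk\,\beta(d)} .\]
\end{theorem}

This group is $\tJ(F)\{\ell\}$ itself if $\ell\nmid q-1$ in (FF), or if $\ell$ is odd and $\ell^2\nmid N$ in (NF). For instance, when $\ell\mid q$ we have $s=0$, and the summands have orders $\prod_{p\mid N}|p|^{\epsilon(n_p,\ord_pd)}$.

\subsection{Power residue symbols}\label{sec:symbols}
Now let $\ell\mid w$. Fix an isomorphism $\ind:A^\times\to\Z/w\Z$, and let $\leg{\cdot}{\cdot}$ be the $w$-th power residue (Jacobi) symbol. For distinct primes $p,p'$ let $[p,p']\in\Z$ lift $\ind\leg{p}{p'}$, except that $[p,p']=0$ in (NF) if $pp'$ is even. Let $\sH$ be the $\Z_\ell$-module with generators $x_d$ for $\omega(d)=2$ and $y_d$ for $\omega(d)\in\{1,2\}$, where $d\in D$, and with the following relations:
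\begin{align*}
&\frac{\kappa(d)}{wk}\,x_d=0,\qquad wy_d=2[p,p']\,x_d&&(d=p^ip'^{\,j}),\\
&\sum_{p_j\ne p}\frac{h(d)\kappa(d)a_j}{wk}\,x_{dp_j}=0,\qquad wy_d=\sum_{p'\mid N,\ p'\ne p}[p',p]\,x_{dp'}&&(d=p^i),\\
&\sum_{i<j}\frac{h\,a_ia_j}{wk}\,x_{p_ip_j}=0 .
\end{align*}

\begin{theorem}\label{thm:2}
Let $\ell\mid w$, and in {\rm(NF)} assume $4\nmid N$. Then
\[ \tJ(F)\{\ell\}\cong\sH\oplus\bigoplus_{d\in D,\ \omega(d)\ge3}\bigl(\Z_\ell/w\oplus\Z_\ell/\nu(d)\bigr).\]
\end{theorem}

\begin{corollary}\label{cor}
\begin{enumerate}
\item In {\rm(FF)}, let $\ell$ be an odd prime divisor of $q-1$. For $d=p^ip'^{\,j}$ put $g(d)=(w,\nu(d),[p,p'])$. Then
\[ \sH\cong(\Z_\ell/w)^{\sum_pn_p}\oplus\bigoplus_{\omega(d)=2}\Bigl(\Z_\ell/g(d)\oplus\Z_\ell\big/\tfrac{w\nu(d)}{g(d)}\Bigr).\]
\item In {\rm(NF)}, let $N$ be a product of $s$ distinct primes $\equiv1\bmod4$. Join two of them by an edge if they are quadratic non-residues of each other, and let $g$ be the number of connected components of this graph. Then
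\[\dim_{\F_2}\tJ(\Q)[2]=2^{s+1}-2s-2+g .\]
\end{enumerate}
\end{corollary}

\begin{remark}
Theorems \ref{thm:1} and \ref{thm:2} determine $\tJ(F)_\Tor$ for all $N$ in (FF) and for all square free $N$ in (NF). For example, $N=65$ gives $(\Z/2)^2\oplus\Z/4$, so \eqref{eq:ext} need not split. For $\ell=2$ we leave $\sH$ as the cokernel of an explicit matrix; Corollary \ref{cor} (2) shows that ranks of matrices of symbols do occur. In (NF) with $\ell^2\mid N$ we obtain both ends of \eqref{eq:ext}, but we do not compute the extension.
\end{remark}

\subsection{Organization of the paper}
In \S\ref{sec:units} we describe the modular units and their leading terms. In \S\ref{sec:genjac} we state the cuspidality result, Theorem \ref{thm:pic}, and use it to translate our problem into one about lattices, which is solved in \S\ref{sec:lattice}. The case (FF) of Theorem \ref{thm:pic} is proved in \S\ref{sec:pic}, using only \S\ref{sec:units}.

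\section{Modular units}\label{sec:units}

\subsection{Structure of cusps}
Put $Y=X\setminus C$, and let $\fH$ be the upper half plane or the Drinfeld half plane $\C_\infty\setminus F_\infty$. In (NF) put $u=e^{2\pi iz}$, $\zeta_N=e^{2\pi i/N}$ and $K=\Q(\zeta_N)$. In (FF) let $\rho$ be the Carlitz module and $\tilde\pi$ its period, and put
\[ \ee(z)=\exp_\rho(\tilde\pi z),\quad u=1/\ee(z),\quad K=F(\ee(1/N)),\quad\theta=\ee(1/t).\]
Then $\theta^w=-t$, and the roots of unity of $K$ form $\F_q^\times$. In both cases $\operatorname{Gal}(K/F)=\{\sigma_\delta\mid\delta\in(A/N)^\times\}$, and we put $u_N(z)=u(z/N)$. Our references for Drinfeld modular forms are \cite{Gek88,Gek97}.

In (FF), for $0\ne v\in(N^{-1}A/A)^2$ let $x_v(z)$ be the value at $\tilde\pi(v_1z+v_2)$ of the exponential function of $\tilde\pi(Az+A)$. It has weight $-1$, and $\gamma\in\GL_2(A)$ carries it to $x_{v\gamma}$. If $v=(b,b')/N$ with $|b|<|N|$, then
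\[ x_v=e\prod_{0\ne a\in A}\Bigl(1-\frac{e}{\ee(az)}\Bigr),\qquad e=\rho_b(u_N^{-1})+\ee(b'/N).\]
So its leading coefficient in $u_N$ is the leading coefficient $\sgn(b)$ of $b$ if $b\ne0$, and is $\ee(b'/N)$ if $b=0$.

For $c\in D$ put $\hat c=(c,N/c)$ and $t_c=u_N^{|c\hat c|}$. Expanding $f(z/(cz+1))$ embeds the completion of $F(X)$ at the cusp $1/c$ into $K(\!(u_N)\!)$. Let $L_c$ be the group of leading terms of its nonzero elements.

\begin{lemma}\label{lem:cusps}
The closed points of $C$ are the cusps $1/c$ with $c\in D$. In {\rm(NF)}, $F_c=\Q(\mu_{\hat c})$ and $L_c=F_c^\times\times(\zeta t_c)^{\Z}$ for some $\zeta\in\mu_N$. In {\rm(FF)}, $L_c$ consists of the terms $\alpha t_c^m$ with $\alpha\in K^\times$ and $m\in\Z$ such that
\[ \sigma_\delta(\alpha)=\epsilon^m\alpha\quad\text{whenever }\epsilon\in\F_q^\times\text{ and }\delta\equiv\epsilon\bmod\hat c .\]
\end{lemma}
\begin{proof}
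The Galois group of $K(\!(u_N)\!)$ over $F(\!(1/j)\!)$ acts on the $N$-torsion of the Tate curve, or Tate--Drinfeld module, as the group of matrices $\mat\epsilon b0\delta$ in $\GL_2(A/N)$. Here $\epsilon=1$ in (NF) and $\epsilon\in\F_q^\times$ in (FF). Such a matrix acts on $K$ by $\sigma_\delta$. It sends $u_N$ to $\zeta_N^bu_N$ in (NF), and $u_N^{-1}$ to $\epsilon u_N^{-1}+\ee(b/N)$ in (FF).

The orbits on $\P^1(A/N)$ are represented by the points $(c:1)$, and the completion at $1/c$ is the fixed field of the stabilizer. This stabilizer is given by $cb+\delta\equiv\epsilon\bmod N/c$. The pairs $(\epsilon,\delta)$ that occur are those with $\delta\equiv\epsilon\bmod\hat c$. The inertia subgroup has order $|c\hat c|$, or $w|c|$ if $\hat c=1$ in (FF). This gives the residue field and the value group. It follows that $L_c$ is the group of invariant elements of $K^\times\times t_c^\Z$. In (NF), $\zeta_N^{cx}t_c$ is invariant if $cx\equiv\hat c\bmod N/c$.
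\end{proof}

\begin{lemma}\label{lem:R}
Put $R=A[[u]][1/u]\otimes_AF$. Then $\sO(Y)\subset R$ and $R^\times=F^\times u^\Z(1+uA[[u]])$. If the divisor of $0\ne f\in\sO(Y)$ on $Y$ is divisible by $\ell$, then $f$ is a unit times an $\ell$-th power in $R$.
\end{lemma}
\begin{proof}
The ring $R$ arises from the factorial ring $A[[u]]$ by inverting the prime elements $u$ and $p$. So it is factorial with the stated units. Its fraction field contains $F(X)=F(j(z),j(Nz))$, and $\sO(Y)$ is integral over $F[j]\subset R$. Finally, invertible ideals of $\sO(Y)$ become principal in $R$.
\end{proof}

\subsection{Measures}\label{sec:measures}
In this subsection we are in (FF). We use the following theorem of van der Put \cite{vdP}, \cite[\S2.7]{FvdP}. Let $P$ be an infinite compact set of rational points of $\P^1$ over a local field. Then every divisor on the rigid space $\P^1\setminus P$ is principal. Moreover, the units of this space modulo constants correspond to the $\Z$-valued measures on $P$ of total mass zero. The correspondence is the continuous extension of the one between rational functions and their divisors.

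By a \emph{measure} we mean a finitely additive function on the compact open subsets of $F_\infty$, or equivalently a measure of total mass zero on $\P^1(F_\infty)$. Thus each unit $f$ on $\fH$ has a $\Z$-valued measure $\mu_f$, compatibly with the action of $\GL_2(F_\infty)$.

An $A$-periodic measure is viewed as a measure on $\K=F_\infty/A$. Let $V_a$ and $U_a$ be pull-back and push-forward under multiplication by $a\in A_+$ on $\K$. They correspond to $f(az)$ and $\prod_{b\bmod a}f((z+b)/a)$, so $T_p=U_p+V_p$. Let $\delta_a$ be the counting measure of $a^{-1}A/A$, and $\vol$ the Haar measure of mass one. Then
\begin{equation}\label{eq:UV}
V_p\delta_a=\delta_{ap},\qquad U_p\delta_a=\delta_a\ \ (p\nmid a),\qquad U_p\delta_a=|p|\delta_{a/p}\ \ (p\mid a).
\end{equation}

An \emph{expansion} of a periodic measure $\mu$ with values in a field of characteristic $\ell$ is an expression
\[ \mu=c_0\vol+\sum_{a\in A_+}c(a)(\delta_a-|a|\vol)\quad(\ell\nmid q),\qquad\mu=\sum_{a\in A_+}c(a)\delta_a\quad(\ell\mid q).\]
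Both sums are finite on each ball.

\begin{lemma}\label{lem:exp}
Expansions are unique. If $\ell\nmid q$, every $\F_q^\times$-invariant periodic measure has one.
\end{lemma}
\begin{proof}
The dual of $\K$ is $A$. For $\ell\nmid q$ the expansion says that $\hat\mu(0)=c_0$ and $\hat\mu(m)=\sum_{a\mid m}|a|c(a)$ for $m\ne0$. So the assertions follow from Fourier and M\"obius inversion. For $\ell\mid q$, suppose $\sum c(a)\delta_a=0$. The total mass is $c(1)$, so $c(1)=0$. Applying $1-U_p$ gives $V_p\sum c(ap)\delta_a=0$. As $V_p$ is injective, induction gives $c=0$.
\end{proof}

Normalize the discriminant as $\Delta=u^w+\cdots$. Gekeler's computation of the Fourier coefficients of $\mu_\Delta$ \cite[\S2]{Gek97} reads
\[ \mu_\Delta=wk\,E,\qquad E:=-\frac1k\vol+\sum_{a\in A_+}(\delta_a-|a|\vol).\]
Equivalently, $E$ is the $q$-adically convergent sum $\sum_a\delta_a$. For $r\in\Q^D$ put $E_r=\sum_dr_dV_dE$. Its coefficients are
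\begin{equation}\label{eq:Er}
c_0=-\frac1k\sum_dr_d|d|,\qquad c(a)=\sum_{d\mid(a,N)}r_d .
\end{equation}

\subsection{Eta quotients}
For $r\in\Q^D$ and a function $\phi$ on $D$ write $\langle r,\phi\rangle=\sum_dr_d\phi(d)$. For $c,d\in D$ put
\[ d_c=\frac d{(c,d)},\quad c_d=\frac c{(c,d)},\quad o_c(d)=\Bigl|\frac{N(c,d)^2}{c\hat c\,d}\Bigr|,\quad\lambda_{p,j}(d)=\max(\ord_pd-j,0).\]
Thus $\ord_pd_c=\lambda_{p,\ord_pc}(d)$. The matrix $(o_c(d))$ is the tensor product over $p\mid N$ of the matrices
\begin{equation}\label{eq:o}
o_{p,j}(i)=|p|^{\max(j,n_p-j)-|i-j|}\qquad(0\le i,j\le n_p).
\end{equation}
It is invertible, because $\det(x^{|i-j|})_{0\le i,j\le n}=(1-x^2)^n$.

In (NF) put $\eta_r=\prod_d\eta(dz)^{r_d}$ for $r\in\Z^D$. Suppose $\langle r,1\rangle=0$. Dedekind's transformation formula and the reciprocity law for the Dedekind sums $s(\cdot,\cdot)$ \cite{RG} show that the leading term of $\eta_r$ at $1/c$ is
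\begin{equation}\label{eq:leadNF}
\zeta_N^{-c\langle r,o_1\rangle/24}\prod_d\bigl(d_c^{-1/2}e^{\pi i\,s(c_d,d_c)}\bigr)^{r_d}\cdot t_c^{\langle r,o_c\rangle/24}.
\end{equation}

In (FF) put $G_d=\prod_bx_{(0,b/d)}$ and $\tau_d=\prod_b\ee(b/d)$, where $b$ runs over the monic polynomials with $|b|<|d|$. Gauss's lemma for the Jacobi symbol states that
\begin{equation}\label{eq:gauss}
\prod_b\sgn(\delta b\bmod d)=\leg\delta d\qquad\text{for }(\delta,d)=1 .
\end{equation}
Hence $\sigma_\delta\tau_d=\leg\delta d\tau_d$, and $G_d$ transforms under $\mat***\delta\in\Gamma_0(N)$ with the character $\leg\delta d$. We also have
\begin{equation}\label{eq:tau}
\tau_d^w=(-1)^{\deg d}d,\qquad\tau_{dd'}=(-1)^{\deg d\deg d'}\tau_d\tau_{d'} .
\end{equation}
The first formula comes from the constant term of $\rho_d(x)/x$. It shows that $\tau_{dd'}/\tau_d\tau_{d'}\in\F_q^\times$. Each $\ee(b/d)/\theta$ lies in $F_\infty$ and has leading coefficient $1$. So this quotient is the leading coefficient of $\theta^{(|d|-1)(|d'|-1)/w}$, which gives the second formula.

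The isogeny with kernel $\{x_{(0,b/d)}\}$ and linear coefficient $1$ has top coefficient $\pm G_d^{-w}$. Comparing discriminants gives $(G_d/\tau_d)^{wk}=\Delta(dz)/\Delta(z)^{|d|}$. Recall that $\Delta^{1/w}=u+\cdots$ is a form of weight $q+1$ and character $\det^{-1}$. For $r\in\Z^D$ with $k\mid\sum r_d|d|$ we define
\[ \eta_r=(\Delta^{1/w})^{\sum r_d|d|/k}\prod_d(G_d/\tau_d)^{r_d}.\]
Then $\eta_r^{wk}=\prod\Delta(dz)^{r_d}$. So $\eta_r$ lies in $R^\times$, has weight $\langle r,1\rangle/w$, and has measure $E_r$.

\begin{lemma}\label{lem:lead}
In {\rm(FF)}, if $\langle r,1\rangle=0$, the leading term of $\eta_r$ at $1/c$ is
\[ \prod_d\Bigl(\leg{c_d}{d_c}\tau_{d_c}^{-1}\Bigr)^{r_d}\cdot t_c^{\langle r,o_c\rangle/k}.\]
\end{lemma}
\begin{proof}
Put $g=(c,d)$. The order of $\Delta(dz)$ in $u_N$ at this cusp is $w|Ng/d_c|$, which gives the exponent. The transform of $G_d$ is $\prod_bx_{(bc_d/d_c,\,b/d)}$, and we compute its leading coefficient.

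The $b$ divisible by $d_c$ contribute $\tau_g$. Those with $|b|<|d_c|$ contribute $\leg{c_d}{d_c}$ by \eqref{eq:gauss}. In each of the remaining $\deg g$ degrees, $b$ covers every nonzero class modulo $d_c$ equally often, with multiplicity a power of $q$. These classes contribute $(-1)^{\deg d_c}$. Now divide by $\tau_d$ and use \eqref{eq:tau}.
\end{proof}

Let $\Lambda_0$ be the group of $r\in\Z^D$ such that $\langle r,1\rangle=0$, $wk\mid\sum r_d|d|$, and $w\mid\langle r,\lambda_{p,0}\rangle$ for all $p$. In (NF) we also require $24\mid\langle r,o_1\rangle$. For the case (FF) of the next lemma, compare \cite{Ho2}.

\begin{lemma}\label{lem:units}
We have $\sO(Y)^\times=F^\times\times\{\eta_r\mid r\in\Lambda_0\}$.
\end{lemma}
\begin{proof}
Let $f$ be a unit. As $(o_c(d))$ is invertible, there is $r\in\Q^D$ with $\langle r,1\rangle=0$ such that $f^n/\eta_{nr}$ is constant for some $n\ge1$.

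In (NF), $f\in R^\times$ has a product expansion in the factors $1-u^m$ with integral exponents, so $r\in\Z^D$. Ligozat's criterion \cite[Proposition 3.5]{Yoo} says that $\eta_r$ is a function on $X$ exactly when $r\in\Lambda_0$.

In (FF), $E_r=\mu_f$ is $\Z$-valued. Its mass on $\K$ is an integer, so $k\mid\sum r_d|d|$. If a prime $\ell$ divided a denominator of $r$, then clearing denominators in \eqref{eq:Er} would give a nontrivial expansion of $0$ modulo $\ell$. So $r\in\Z^D$, and $f/\eta_r$ is constant. The character of $\eta_r$ is $\det^{-\sum r_d|d|/k}\prod_d\leg\delta d^{r_d}$, which is trivial exactly when $r\in\Lambda_0$. In that case $\eta_r\in\C_\infty(X)\cap F(\!(u)\!)=F(X)$.
\end{proof}

\section{Generalized Jacobian}\label{sec:genjac}

\subsection{An exact sequence}
Put $L=\prod_cL_c$. The group $\tJ(F)$ is the degree zero part of the relative Picard group $\Pic(X,C)$, and there is an exact sequence (cf.\ \cite[\S2]{YY})
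\begin{equation}\label{eq:pic}
\sO(Y)^\times\to L\to\Pic(X,C)\to\Pic(Y)\to0 .
\end{equation}

\begin{theorem}\label{thm:pic}
The group $\Pic(Y)$ is torsion free.
\end{theorem}

Equivalently, every point of $J(F)_\Tor$ is the class of an $F$-rational cuspidal divisor. In (NF) this is \cite[Theorems 1.1 and 1.5]{NNWZZ}. For (FF) see \S\ref{sec:pic}.

\subsection{A lattice of exponents}
Define functions on $D$ by $\xi_c=o_c/24$ in (NF) and $\xi_c(d)=o_c(d)/wk+(\deg d_c)/w$ in (FF). Put $w_{p,j}=w$ if $j=0$, or if we are in (NF), $p=2$ and $j\in\{1,n_2-1\}$. Otherwise put $w_{p,j}=1$. Let
\[ \Lambda=\{r\in\Q^D\mid\langle r,1\rangle=0,\ \langle r,\lambda_{p,j}\rangle\in w_{p,j}\Z,\ \langle r,\xi_c\rangle\in\Z\text{ for all }p,j,c\}.\]
Let $\widetilde\Lambda$ be the group of $y\in L$ whose coefficient at $c=N$ is $1$ and such that some power $y^n$, $n\ge1$, is the image of a unit $\eta_{nr}$. The vector $r\in\Q^D$ is determined by the orders of $y$. By \eqref{eq:pic}, Theorem \ref{thm:pic} and Lemma \ref{lem:units},
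\[ \tJ(F)_\Tor=\widetilde\Lambda/\{\eta_r\mid r\in\Lambda_0\}.\]

\begin{proposition}\label{prop:Lambda}
The map $y\mapsto r$ on $\widetilde\Lambda$ has kernel $\mu_C$ and image $\Lambda$. Moreover $\Lambda_0=\Lambda\cap\Z^D$. Hence $M\cong\Lambda/(\Lambda\cap\Z^D)$.
\end{proposition}
\begin{proof}
The kernel is clear. Let $\langle r,1\rangle=0$, fix $c$, and put $l_p=\langle r,\lambda_{p,\ord_pc}\rangle$. We determine when a suitable component $\alpha t_c^m\in L_c$ exists. By \eqref{eq:leadNF} and Lemma \ref{lem:lead}, $\alpha$ must be $\prod p^{-l_p/w}$ up to a root of unity.

In (FF), every $\sigma_\delta(\alpha)/\alpha$ is a root of unity of $K$, so $\alpha^w\in F$. Hence $l_p\in\Z$ and $\alpha\in\F_q^\times\prod\tau_p^{-l_p}$. The condition of Lemma \ref{lem:cusps} becomes $\prod\leg\delta p^{-l_p}=\epsilon^m$, where $m=\langle r,o_c\rangle/k$. It holds exactly when $w\mid l_p$ for $p\nmid\hat c$ and $m+\sum l_p\deg p\in w\Z$.

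In (NF), we need $m=\langle r,\xi_c\rangle\in\Z$. The number $\alpha\bar\alpha$ is totally positive and has a rational power, so it is rational and $l_p\in\Z$. If $p$ is unramified in $F_c$, then $l_p$ must be even. If $p$ is ramified, then $F_c$ contains $\sqrt p$ times a root of unity, namely a Gauss sum or $1+i$, and there is no further condition.

As $c$ varies, these are the conditions defining $\Lambda$. They imply those defining $\Lambda_0$ when $r\in\Z^D$. Conversely $\Lambda_0\subset\Lambda$, because $\eta_r$ gives an element of $\widetilde\Lambda$.
\end{proof}

Let $\sF$ be the module of functions $D\to\Z_\ell$. Inside $\sF\otimes\Q$ put
\[ \sW=\Q_\ell\cdot1+\sum_{p,j}\Z_\ell\frac{\lambda_{p,j}}{w_{p,j}},\qquad\sL=\sW+\sum_c\Z_\ell\,\xi_c ,\]
and let $\pi$ be the projection modulo $\sW\otimes\Q$. The module $\sF\cap\ker\pi$ is spanned by $1$ and the $\lambda_{p,j}$, so it lies in $\sL$. Therefore the Pontryagin dual of $M\{\ell\}$ is
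\begin{equation}\label{eq:dual}
M\{\ell\}^\vee=(\sF+\sL)/\sL=\pi(\sF)/\pi(\sF\cap\sL).
\end{equation}

\subsection{The extension class}
In (NF), let $\deg$ be the completely additive function on odd positive integers with $\deg p=(p-1)/2$, and let $d_c'$ be the odd part of $d_c$. In (FF) put $d'_c=d_c$. Let $\psi_c:D\to\Z$ be a lift of
\[ d\mapsto\ind\leg{c_d}{d'_c}+\ind(-1)\binom{\deg d'_c}2 .\]

\begin{proposition}\label{prop:ext}
Under the assumptions of Theorem \ref{thm:2}, $\tJ(F)\{\ell\}^\vee$ is obtained from $M\{\ell\}^\vee$ by adjoining generators $y'_c$, for $c\ne N$, with relations $wy'_c=\pi(\psi_c)$.
\end{proposition}
\begin{proof}
In (FF), define a section $\Lambda\to\widetilde\Lambda$ by taking $\alpha=\prod\tau_p^{-l_p}$ in the previous proof. By \eqref{eq:tau}, $(-1)^{\binom{\deg d}2}\tau_d$ is completely multiplicative. So Lemma \ref{lem:lead} shows that, in $\widetilde\Lambda\cong\Lambda\oplus(\Z/w)^{D\setminus\{N\}}$, the unit $\eta_r$ is $(r,(\langle r,\psi'_c\rangle)_c)$. Here $\psi'_c-\psi_c$ is an integral combination of the $\lambda_{p,j}$. The characters
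\[ y'_c(r,x)=(\langle r,\psi_c'\rangle-x_c)/w\in\Q_\ell/\Z_\ell\]
vanish on the units. They restrict to a basis of $\mu_C\{\ell\}^\vee$ and satisfy the stated relations.

In (NF) we have $\ell=2$, and we work modulo roots of unity of odd order. Since $4\nmid N$, the elements of $\mu_N$ then become signs. For odd $d$ let $\tau_d$ be $\sqrt d$ or $i\sqrt d$ according as $d\equiv1$ or $3\bmod4$, and put $\tau_2=\sqrt2$. The second formula of \eqref{eq:tau} holds for odd $d,d'$.

For odd $d$ prime to $c$ we have $12d\,s(c,d)\equiv d+1-2\leg cd\bmod8$ \cite{RG}. This gives $d^{-1/2}e^{\pi is(c,d)}=\leg{2c}d\tau_d^{-1}$. If $c$ is also odd, the same congruence and Dedekind's identity
\[ s(c,2d)+s((c+d)/2,d)+s(2c,d)=3s(c,d)\]
give $s(c,2d)\equiv s(c,d)\bmod2\Z_2$. Hence, by \eqref{eq:leadNF}, the argument above applies with the section $\alpha=\zeta_N^{-c\langle r,\xi_1\rangle}\prod\tau_p^{-l_p}$.
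\end{proof}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:lattice}

\subsection{An adapted basis}
Write $\sF=\bigotimes_{p\mid N}\sF_p$, where $\sF_p$ consists of the functions on $\{0,\dots,n_p\}$. Let $O_p\subset\sF_p$ be spanned by the functions $o_{p,j}$ of \eqref{eq:o}. We choose a basis $e_{p,0},\dots,e_{p,n}$ of $\sF_p$, writing $n=n_p$ and $Q=|p|$.

Suppose first that $\ell\nmid Q$. Put $e_{p,0}(i)=Q^i$ and $e_{p,1}=(1-e_{p,0})/(Q-1)$, and for $i\ge2$ let $e_{p,i}$ be the indicator function of $i$. Up to a unit, $o_{p,j}(i)$ equals $Q^{i-2\max(i-j,0)}$. By triangularity, the differences between these functions and $e_{p,0}$ span $\bigoplus_{i\ge1}(Q^2-1)\Z_\ell e_{p,i}$.

Suppose next that $\ell\mid Q$. All the $o_{p,j}$ satisfy the congruences
\begin{equation}\label{eq:Op}
\begin{aligned}
f(i)&\equiv Qf(i-1)\bmod Q^{n-i}&&(0<i\le n/2),\\
f(i)&\equiv Qf(i+1)\bmod Q^{i}&&(n/2<i<n).
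\end{aligned}
\end{equation}
A comparison of determinants shows that these congruences define $O_p$. So $\sF_p/O_p\cong\bigoplus_{0<i<n}\Z_\ell/Q^{\max(i,n-i)}$, and the primitive vector $1$ has the maximal order $Q^{n-1}$ in it. Hence there is a basis with
\[ e_{p,0}=1,\qquad O_p=\bigoplus_iQ^{\epsilon(n,i)}\Z_\ell\,e_{p,i}.\]

Put $e_d=\bigotimes_pe_{p,\ord_pd}$. Then the $o_c$ span $\bigoplus_d\kappa(d)\Z_\ell e_d$.

\begin{lemma}\label{lem:rel}
The module $\pi(\sF\cap\sL)$ is spanned by the elements $\frac{h(d)\kappa(d)}{wk}\pi(e_d)$ with $d\in D$.
\end{lemma}
\begin{proof}
Put $g=(k,a_1,\dots,a_s)$, so that $w\mid g$. We first show that $e_1/wk$ has order $k/g$ modulo $\sF+\sW$. If $xe_1/wk\in\sF+\sW$, then comparing the values at $1$ and $p_i$ gives $k\mid xa_i$. Conversely $(e_1-1)/g\equiv\sum_i(a_i/g)\lambda_{p_i,0}\bmod w\sF$.

Consider (FF). If $\ell\mid q$, then $wk$ is a unit and the lemma is clear. Otherwise $\xi_c$ agrees, up to a unit factor and modulo $\sW$, with
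\[ \xi'_c(d)=\frac{|d|\,|d_c|^{-2}}{wk}+\frac{\deg d_c}w .\]
Since $(q^{-2m}-1)/k\equiv-m\bmod w$, we have $\xi'_c-\xi'_N\in\sF$. The images of these differences under $\pi$ span the same module as the $\kappa(d)\pi(e_d)/wk$ with $d\ne1$. As $\xi'_N=e_1/wk$, the lemma follows.

Consider (NF), and put $z_d=\kappa(d)e_d/24$. It suffices to show that $\sum x_dz_d$, with $x_d\in\Z_\ell$, lies in $\sF+\sW$ exactly when $h(d)\mid x_d$ for all $d$. We have $z_d\in\sF$ unless $\ell\le3$ and $d=\ell^i$ with $i\ge0$. As $k/g$ divides $\ell$, the order of $z_1$ modulo $\sF+\sW$ is $h$.

We claim that $h(d)z_d\in\sF+\sW$ for $d=\ell^i\ne1$. This is clear if $\ell=3$ or $\epsilon(n,i)\ge3$, where $n=n_\ell$. Otherwise $\ell=2$, and it suffices that $e_{2,i}$ lie, modulo $2$, in the span of $1,\lambda_{2,0},\lambda_{2,1},\lambda_{2,n-1}$. This span contains the indicator functions of $0$ and $n$. It contains that of $2$ if $n=4$, and all functions if $n=3$. For $i=1,2$, \eqref{eq:Op} shows that $e_{2,i}$ is supported on $\{0,n\}$ modulo $2$. The other cases are $(n,i)=(3,3)$ and $(4,3)$. In the latter, \eqref{eq:Op} applied to $4e_{2,3}$ shows that $e_{2,3}$ is even at $1$ and $3$. This proves the claim.

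Conversely, restrict $\sum x_dz_d\in\sF+\sW$ to the powers of $\ell$. The result is a constant plus a function with values in $\frac12\Z_\ell$. Hence $12\mid x_d$ for $d\in\{\ell,\ell^2\}$, and then $h\mid x_1$.
\end{proof}

We have $1=e_{p_i,0}+a_ie_{p_i,1}$, and $1=e_{p,0}$ for the other primes. Expanding the functions in $\ker\pi$, we see that the $x_d:=\pi(e_d)$ with $\omega(d)\ge2$ form a basis of $\pi(\sF)$, and that
\begin{equation}\label{eq:elim}
\pi(e_{p^i})=-\sum_{I\ne\emptyset,\ p\nmid p_I}a_Ix_{p^ip_I}\quad(i\ge1),\qquad\pi(e_1)=\sum_{|I|\ge2}(|I|-1)a_Ix_{p_I}.
\end{equation}

\subsection{Elementary divisors}
By Lemma \ref{lem:rel} and \eqref{eq:elim}, the presentation \eqref{eq:dual} is a direct sum of blocks, one for each value of $d^*$. If $\omega(d^*)\ge2$, the block is diagonal with entries $\nu(d)$. In each of the other blocks the relations are
\[ \sum_I\frac{\kappa(d^*)}{wk}\,a_I\,g(I)\,x_{d^*p_I}\qquad(g\in G),\]
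for the following lattice $G$ of $\Z_\ell$-valued functions.
\begin{itemize}
\item If $\omega(d^*)=1$, then $I$ runs over the nonempty subsets of $S=\{i\mid p_i\nmid d^*\}$. We call a function $f$ of $I$ admissible if it is constant.
\item If $d^*=1$, then $I$ runs over the subsets of $S=I_s$ with $|I|\ge2$. We call $f$ admissible if $f(I)=f_0+\sum_{i\in I}f_i$.
\end{itemize}
Extend $g$ by zero to the remaining subsets of $S$. Then $g\in G$ if and only if, for some admissible $\Z_\ell$-valued $f$,
\begin{equation}\label{eq:G}
g(I)\equiv f(I)\bmod b_I\quad(I\ne\emptyset),\qquad g(\emptyset)\equiv f(\emptyset)\bmod h(d^*).
\end{equation}
A \emph{move} on a subset of $S$ either deletes an element or replaces it by a smaller element of $S$ not in the subset. If $I'$ arises from $I$ by moves, then $a_{I'}\mid a_I$, and $wa_{I'}\mid a_I$ if $|I'|<|I|$.

\begin{lemma}\label{lem:smith}
The lattice $G$ is defined by congruences
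\[ g(I)+\sum_{I'}\pm g(I')\equiv0\bmod b_I/\beta(d^*p_I),\]
one for each $I$ in the block, in which every $I'$ arises from $I$ by at least one move.
\end{lemma}
\begin{proof}
A linear identity satisfied by all admissible $f$ gives a congruence for $g\in G$, modulo the greatest common divisor of the moduli in \eqref{eq:G} that occur. We find congruences in this way and then compare indices.

Let $\omega(d^*)=1$, and renumber $S$ as $1,2,\dots$. For $I\ne I_m$ of size $m$ use $g(I)-g(I_m)$, with modulus $b_I$. For $I_m$ use whichever has the larger modulus of $g(I_m)-g(I_{m-1})$ and $g(I_m)-g(\emptyset)$. These moduli are as asserted. The product of the numbers $\beta$ is $b_S/(h(d^*),b_S)$, which is the order of $G/\bigoplus b_I\Z_\ell$. So the congruences define $G$.

Let $d^*=1$ and $s\ge2$. Two moves involving disjoint indices give a four-term identity $f(I)-f(I')-f(I'')+f(I''')=0$. For $|I|=m$ we choose them as follows.
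\[
\begin{array}{l|l|l}
I&\text{moves}&\text{modulus}\\\hline
I_2&\text{delete }1;\ \text{delete }2&h_2\\
I_m,\ m\ge3&\text{delete }m-1;\ \text{delete }m&b_{I_{m-2}}\\
I_{m-1}\cup\{j\},\ j>m&j\to m;\ \text{delete }m-1&b_I/b_{m-1}\\
I_{m+1}\setminus\{i\},\ i<m&m\to i;\ \text{delete }m+1&b_I/b_{m+1}\\
(I_m\setminus\{i\})\cup\{j\},\ i<m,\ j>m+1&m\to i;\ j\to m+1&b_I\\
|I\setminus I_m|\ge2&\text{move two elements into }I_m&b_I
\end{array}
\]
We have $h\mid b_1$. Indeed, in (FF), $h$ is $1$ unless some $p_i$ has odd degree, and then it is $q+1$, which divides $b_i$. In (NF), $h\mid2$ if $\ell=2$; and if $\ell=3$, then $h$ is a unit unless some $p_i\equiv-1\bmod3$. So for $I=I_{m+1}\setminus\{1\}$ we also have
\[ g(I)-g(I_m)-g(I_{m-1}\cup\{m+1\})+g(I_{m-1})+g(I_1)-g(\emptyset)\equiv0\bmod h_{m+1}.\]
Of the two congruences for this $I$ we keep the stronger. Its modulus is $b_2\cdots b_mh_{m+1}/h_m$. All moduli are now as asserted, and the product of the numbers $\beta$ is $b_S^{s-1}/h_s$.

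It remains to see that this is the order of $G/\bigoplus b_I\Z_\ell$. This group is $P/P'$, where $P$ consists of the admissible $f$ with $h\mid f(\emptyset)$ and $b_i\mid f(\{i\})$, and $P'\subset P$ is defined by $b_I\mid f(I)$ for all $I\ne\emptyset$. Among all admissible functions, $P$ has index $hb_S$. The conditions $b_I\mid f(I)$ amount to $b_S\mid f(S)$ and $(b_S/b_i)\mid f_i$ for $i\in S$. They define a lattice of index $b_S^s$, on which $f(\emptyset)$ ranges over $b_2\cdots b_s\Z_\ell$. So $P'$ has index $b_S^sh/h_s$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $z_I$ be the coordinates on a block. The substitution $z_I\mapsto z_I+\sum\pm(a_I/a_{I'})z_{I'}$ is integral, and is unitriangular for the ordering by $\sum_{i\in I}i$. By Lemma \ref{lem:smith} it carries the relations to $\bigoplus_I\nu(d^*p_I)\Z_\ell$.
\end{proof}

\subsection{The extension}
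\begin{proof}[Proof of Theorem \ref{thm:2}]
Write $l_p=\lambda_{p,\ord_pc}$. As functions of $d$, we have $\ord_pd_c=l_p$ and $\ord_pc_d=l_p-\lambda_{p,0}+\ord_pc$. The reciprocity law gives $[p,p']-[p',p]\equiv\ind(-1)\deg p\deg p'\bmod w$. Hence, modulo $w\sF+\ker\pi$,
\begin{equation}\label{eq:psi}
\psi_c\equiv\sum_{\{p,p'\}}2[p,p']\,l_pl_{p'}-\sum_p\sum_{p'\ne p}[p',p]\,l_p\lambda_{p',0}.
\end{equation}
If $N$ is even in (NF), there are further terms, which are multiples of $x_{2p^i}$ with $\leg2p=-1$. For such $p$ the number $\kappa(2p^i)/24$ is a $2$-adic unit, so these terms vanish in $M\{2\}^\vee$.

The map $j\mapsto(1,\lambda_{p,j})$ identifies the free $\Z_\ell$-module on $\{0,\dots,n_p\}$ with $\Z_\ell\oplus\bigoplus_{i\ge1}\Z_\ell e_{p,i}$, for each $p$ with $\ell\nmid|p|$. For $p=2$ in (NF) use $\Z_2\oplus\Z_2\lambda_{2,0}$ instead. Taking tensor products replaces the generators $y'_c$, $c\ne N$, of Proposition \ref{prop:ext} by generators $y_d$, $d\ne1$. For $\ell\nmid|p|$ we have $e_{p,0}\equiv1$ and $e_{p,1}\equiv-\lambda_{p,0}$ modulo $w$. So, after adding elements of $M\{\ell\}^\vee$ to the $y_d$, formula \eqref{eq:psi} gives the relations for $wy_d$ in \S\ref{sec:symbols}, together with $wy_d=0$ for $\omega(d)\ge3$.

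The proof of Theorem \ref{thm:1} gives $M\{\ell\}^\vee=M_2\oplus M_3$, where $M_2$ collects the summands with $\omega(d)=2$ and $M_3$ the others. Moves do not increase cardinality, so $M_2$ is the quotient by all $x_d$ with $\omega(d)\ge3$. By \eqref{eq:elim} it is presented by the relations among the $x_d$ in \S\ref{sec:symbols}. If $\omega(d)=2$, the component of $x_d$ in $M_3$ is divisible by $w$, because $wa_{I'}\mid a_I$ whenever a deletion occurs. After adjusting the $y_d$ once more, $M_3$ splits off.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) Here $h$ and the $b_i$ are units, so the relations among the $x_d$ reduce to $\nu(d)x_d=0$. Also $[p,p']\equiv[p',p]\bmod w\Z_\ell$. Subtracting $\frac12\sum_{p'}y_{dp'}$ from $y_d$ splits off a summand $\Z_\ell/w$ for each $d$ with $\omega(d)=1$. What remains is the sum of the cokernels of the matrices $\mat{\nu(d)}0{-2[p,p']}w$.

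(2) All $\nu(d)$ are even, so the $2^s-s-1$ elements $x_d$ form a basis of $M\{2\}^\vee/2$. There are $2^s-1$ generators $y_d$. Modulo $2$, their relations are the rows of the incidence matrix of the graph, which has rank $s-g$.
\end{proof}

\section{Proof of Theorem \ref{thm:pic} in the case (FF)}\label{sec:pic}

Let $\ell$ be a prime and $Z$ a divisor on $Y$ such that $\ell Z$ is the divisor of $f\in F(X)^\times$ on $Y$. We must show that $Z$ is principal on $Y$. After multiplying $f$ by the $\ell$-th power of an element of $F[j]$, we may assume $f\in\sO(Y)$. On $\fH$, over $F_\infty$, the function $f$ is a unit times an $\ell$-th power. The measure of this unit modulo $\ell$ is a well defined $\Gamma_0(N)$-invariant measure $\mu_f$ with values in $\F_\ell$.

We follow the plan used over $\Q$ in \cite{NNWZZ}. We first identify $\mu_f$ with the measure of an eta quotient $\eta_r$, and then use bounded denominators to control the character of $(f/\eta_r)^{1/\ell}$. When $\ell\mid q$, the existence of an expansion of $\mu_f$ needs an argument of its own.

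\subsection{Expansions at the characteristic}
\begin{proposition}\label{prop:char}
If $\ell\mid q$, then $\mu_f$ has an expansion.
\end{proposition}
\begin{proof}
Extend $\partial=d/dt$ continuously to $F'=F_\infty(\theta)$. Call an $\F_q$-valued measure $\mu$ on $\K$ \emph{integral} if
\[ \int\ee(x)^nd\mu(x)\in A\quad\text{and}\quad\int\ee(x)^n\,\partial(\ee(x))\,d\mu(x)\in A\qquad(n\ge0).\]

Apply van der Put's theorem over $F'$ to $\P^1\setminus\ee(\K)=(\fH/A)\cup\{\infty\}$. It shows that, up to $F'^\times u^\Z$ and $\ell$-th powers, $f$ is the limit $\Pi$ of the Riemann products $\prod_x(1-\ee(x)u)^{\tilde\mu(x)}$, where $\tilde\mu$ is a $\Z$-valued lift of $\mu_f$. By Lemma \ref{lem:R}, $\Pi$ is an element of $1+uA[[u]]$ times an $\ell$-th power. So its logarithmic derivatives with respect to $u$ and to $t$ lie in $A[[u]]$. This says that $\mu_f$ is integral. The polynomial $u^{|a|}\rho_a(1/u)$ shows in the same way that $\delta_a$ is integral.

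For $b\in A$ and $x\in\K$ let $y_b(x)\in\F_q$ be the coefficient of $t^{-1}$ in $bx$. Let $P_n$ be the span of the products of at most $n$ functions $y_b$. Every locally constant function lies in some $P_n$. If $\deg a=m$, then $y_1,y_t,\dots,y_{t^{m-1}}$ are coordinates on $a^{-1}A/A$. So $\delta_a$ vanishes on $P_{wm-1}$, but not on $P_{wm}$. It therefore suffices to prove the following claim: \emph{if $\mu$ is integral and vanishes on $P_{n-1}$, then it agrees on $P_n$ with a combination of the $\delta_a$ with $w\deg a=n$.}

For $n=0$ this is clear. For $n\ge1$ define a symmetric linear form on $\F_q[T_1,\dots,T_n]$ by
\[ \beta\Bigl(\prod_ib_i(T_i)\Bigr)=\int\prod_iy_{b_i}\,d\mu .\]
We may assume $\beta\ne0$. If $n\ge q$, then $\beta$ kills every polynomial that is symmetric in $T_1,\dots,T_q$. Indeed, the orbit of a monomial under permutations of these variables has size divisible by $\ell$ unless their exponents are all equal, and in that case we use $y_b^q=y_b$.

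We have $\ee(bx)=\sum_iy_{bt^i}(x)\ee(t^{-i-1})$. The Anderson--Thakur function \cite{AT}
\[ \varpi(T)=\sum_{i\ge0}\ee(t^{-i-1})T^i=\theta\prod_{j\ge0}(1-T/t^{q^j})^{-1}\]
satisfies $\partial\varpi=\varpi/(T-t)$. Moreover $\ee(bx)=\rho_b(\ee(x))$ with $\rho_b$ defined over $A$. So integrality gives, for every $P\in\F_q[T_1,\dots,T_n]$,
\begin{equation}\label{eq:int}
\beta\Bigl(P\prod_i\varpi(T_i)\Bigr)\in A,\qquad\beta\Bigl(\frac P{t-T_1}\prod_i\varpi(T_i)\Bigr)\in A ,
\end{equation}
where $\beta$ is extended $F'$-linearly and continuously. The first condition forces $\theta^n\in F_\infty$, so $n=wm$ for an integer $m$.

Let $B$ be the quotient of $\F_q[T_1,\dots,T_n]$ by the largest ideal killed by $\beta$, and let $S\subset B$ be the image of the symmetric polynomials. By \eqref{eq:int}, the series
\[ W(t)=t^m\prod_{i,j}(1-T_i/t^{q^j})^{-1}\in S(\!(1/t)\!)\]
is a monic polynomial of degree $m$, and $W(T_i)=0$ in $B$. From its definition,
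\begin{equation}\label{eq:W}
W(t^q)=W(t)\prod_i(t-T_i).
\end{equation}

Consider the symmetric $S$-multilinear map on $S[T]$ which sends $(b_1,\dots,b_n)$ to the linear form $\sigma\mapsto\beta(\sigma\prod b_i(T_i))$ on $S$. Its annihilator in $S$ is zero. It factors through $S[T]/(W(T))$, which is free on $X_i=T^i$, $0\le i<m$. It vanishes if $q$ of the arguments are the same $X_i$. Hence it factors through the degree $n$ part of $S[X_0,\dots,X_{m-1}]/(X_0^q,\dots,X_{m-1}^q)$.

This part is free of rank one, and a linear substitution acts on it by the $w$-th power of its determinant. Multiplication by $t-T$ has determinant $W(t)$, so
\[ \prod_i(t-T_i)=W(t)^w .\]
Thus $S$ is generated by the coefficients of $W$. By \eqref{eq:W} we get $W(t^q)=W(t)^q$, so these coefficients satisfy $x^q=x$. Consequently $S$ is a finite product of copies of $\F_q$.

On each factor $W$ becomes some $a\in A_+$ of degree $m$. The corresponding component of $\beta$ lies in the space of symmetric $n$-linear forms on $A/a$ that vanish when $q$ arguments are the same $X_i$. This space has dimension one, so it is spanned by the form attached to $\delta_a$. The claim follows.
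\end{proof}

\subsection{Eisenstein property}
If $\mu$ has an expansion and $m\in A_+$, put $\mu[m]=\sum_{a\mid m}|a/m|\,c(a)$ if $\ell\nmid q$, and $\mu[m]=c(m)$ if $\ell\mid q$. Then $(V_p\mu)[m]=\mu[m/p]$, which is read as zero if $p\nmid m$. We say that $\mu$ has \emph{level} $N$ if it has an expansion and is $\Gamma_0(N)$-invariant. The next lemma is of Atkin--Lehner type.

\begin{lemma}\label{lem:AL}
Let $\mu$ have level $N$.
\begin{enumerate}
\item Let $p$ be any prime. If $\mu[m]=0$ whenever $\ord_pm\le n_p$, then $\mu[m]=0$ for all $m$.
\item Let $p\mid N$ and $i\ge0$. There is a measure, of level $N$ times a power of $p$, whose $m$-th coefficient is $\mu[m]$ if $\ord_pm=i$ and zero otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Write $N=p^nN'$ with $n=n_p$. Then $\mu$ is invariant under translation by $p^{-n-1}$, hence under $\mat1{p^{-n-1}}01\mat10N1$. The first column of this matrix is $p^{-1}(p+N',pN)$, and $p+N'$ is prime to $pN$. Multiplying by an element of $\Gamma_0(N)$, we find that $\mu$ is invariant under a matrix $\mat{1/p}*0p$. So it is invariant under translation by the dense subgroup $A[1/p]$. It is therefore a multiple of $\vol$ if $\ell\nmid q$, and zero if $\ell\mid q$.

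(2) For $i=0$ take $\mu_0=(1-|p|^{-1}V_pU_p)\mu$ if $\ell\nmid q$, and $\mu_0=U_p\mu$ if $\ell\mid q$. Then $\mu-\mu_0=V_p\mu_1$, where $\mu_1[m]=\mu[mp]$. By induction it suffices to see that $\mu_1$ has level $N$. If $\ell\nmid q$, it is $|p|^{-1}U_p\mu$. If $\ell\mid q$, it is periodic and invariant under the elements of $\Gamma_0(N)$ with upper right entry divisible by $p$. These and the translations generate $\Gamma_0(N)$.
\end{proof}

\begin{proposition}\label{prop:eis}
There is $r\in\Z^D$ with $k\mid\sum r_d|d|$ such that $\mu_f\equiv E_r\bmod\ell$ and the weight of $\eta_r$ is divisible by $\ell$. If $\ell\mid q$, we may take $r\in\Lambda_0$.
\end{proposition}
\begin{proof}
Let $c(a)$ be the coefficients of the expansion of $\mu_f$. They lie in $\F_\ell$ by uniqueness. Let $p\nmid N$. By \eqref{eq:UV}, the expansion of $(T_p-|p|-1)\mu_f$ has coefficients
\begin{equation}\label{eq:hecke}
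\begin{cases}|p|(c(ap)-c(a))&(p\nmid a),\\|p|(c(ap)-c(a))-(c(a)-c(a/p))&(p\mid a).\end{cases}
\end{equation}
We claim that they vanish. For $\ell\mid q$ this follows from Lemma \ref{lem:AL} (1).

For $\ell\nmid q$, write the divisor of $f$ on $X$ as $\ell Z_0+Z_1$, where $Z_0=Z-(\deg Z)\infty$. A multiple of the cuspidal divisor $Z_1$ is the divisor of an eta quotient. So $Z_1$ is killed by $T_p-|p|-1$, by \eqref{eq:Er} and \eqref{eq:hecke}, and the class of $Z_0$ is torsion. Replacing $f$ by $f^{q^n}$ for the proof of the claim, we may assume that its order is prime to $q$. Such a rational torsion class is killed by $T_p-|p|-1$, by the Eichler--Shimura relation \cite[Lemma 7.1]{PW1}. So this operator sends $f$ to a constant times an $\ell$-th power, and the claim follows.

Hence $c(ap)=c(a)$ for all $a$ and all $p\nmid N$. Choose $r\in\Z^D$ such that $c'(a):=c(a)-\sum_{d\mid(a,N)}r_d$ vanishes on $D$. Suppose $c'\ne0$, and let $a$ be minimal for divisibility with $c'(a)\ne0$. Then $a$ is a product of primes dividing $N$, and $\ord_pa>n_p$ for some $p$.

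Choose $p_0\nmid N$ and put $\Theta=(1-V_{p_0})(|p_0|-V_{p_0})$. Then $\Theta E_r$ is the measure of an eta quotient of weight zero and level $Np_0^2$. So $\mu'=\Theta\mu_f-\Theta E_r$ has level $Np_0^2$. Apply Lemma \ref{lem:AL} (2) to keep only those $\mu'[m]$ with $\ord_{p'}m=\ord_{p'}a$ for all $p'\mid N$, $p'\ne p$. The coefficients kept are not all zero, because $\Theta$ is injective on sequences and changes only the $p_0$-part of the index. By the minimality of $a$, they vanish when $\ord_pm<\ord_pa$. This contradicts Lemma \ref{lem:AL} (1). Thus $c'=0$.

If $\ell\mid q$, we obtain $\mu_f\equiv E_r$, and we may choose $r\in wk\Z^D$. If $\ell\nmid q$, lift $c_0$ to $\Z$ and put $x=c_0+\sum r_d|d|/k$. Then $E_r+x\vol$ is $\Z_\ell$-valued and reduces to $\mu_f$. The matrix $\mat10N1$ preserves $E_r$ away from $-1/N$ and $\infty$. It multiplies the volume of a small ball on which $|Nz+1|=q^{-1}$ by $q^2$. Hence the integer $kx$ is divisible by $\ell$. Replacing $r_1$ by $r_1-kx$, we get $x=0$.

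In both cases $\mat10N1$ changes the mass of $E_r$ at $-1/N$ by the weight of $\eta_r$. So this weight is divisible by $\ell$. If $\ell\mid q$, we can make it zero by changing $r_1$ by a multiple of $\ell wk$.
\end{proof}

\subsection{Bounded denominators}
Let $\sX(N)$ be the group of characters $\chi:\Gamma_0(N)\to\F_q^\times$ for which there is a nonzero modular form of integral weight and character $\chi$ that is holomorphic on $\fH$, is meromorphic at the cusps, and has its expansion in $R$. Let $\Sigma(N)$ be the group of $\F_q^\times$-valued characters that are trivial on
\[ \Gamma^1(N)=\{\gamma\in\SL_2(A)\mid\gamma\equiv\mat1*01\bmod N\}.\]
It is generated by the characters of $\Delta^{1/w}$ and of the $G_p/\tau_p$, so it is contained in $\sX(N)$.

\begin{proposition}\label{prop:ubd}
We have $\sX(N)=\Sigma(N)$.
\end{proposition}

As in the work of Calegari, Dimitrov and Tang \cite{CDT}, we compare a dimension bound with the growth forced by an amalgam argument that goes back to Serre. For characters a crude bound is enough. We obtain it by counting leading coefficients, in the manner of Perelli and Zannier.

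\begin{lemma}\label{lem:bound}
We have $|\sX(N)|\le16q^9|N|^6$.
\end{lemma}
\begin{proof}
The characters trivial on scalars form a subgroup of index at most $w$. Let $\Xi$ be a finite subset of it. The corresponding forms have weights divisible by $w$. Multiplying them by elements of $A$, by powers of $\Delta^{\pm1}$, and by powers of the normalized form $g\in A[[u]]$ of weight $w$, we obtain forms $\Phi_\chi\in A[[u]][1/u]$ of weight zero. They are linearly independent over $\C_\infty(j)$ and integral over $\C_\infty[j]$. They are invariant under $\gamma=\mat10N1$, whose order is prime to $w$.

For a large integer $n$ consider the functions $\Phi=\sum_{\chi\in\Xi}P_\chi\Phi_\chi$, where $P_\chi\in\F_q[t,j]$ has degree less than $n$ in each variable. They form an $\F_q$-vector space of dimension $|\Xi|n^2$. Let $\Phi=au^m+\cdots$ be such a function, with $0\ne a\in A$. Then $m\ge-2wn$. We shall bound $\deg a$.

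The vertices of the Bruhat--Tits tree are the balls $B\subset F_\infty$. Let $|\Phi|_B$ be the supremum of $|\Phi|$ on the affinoid above $B$, and let $\log$ have base $q$. The function $B\mapsto\log|\Phi|_B$ is subharmonic, and it is harmonic for units. Let $\mathcal M_r(\Phi)$ be its mean over the balls of radius $q^{-r}$ modulo $A$. There is one such ball if $r\le1$, and there are $q^{r-1}$ if $r\ge1$. Then
\[ q(\mathcal M_{r+1}-\mathcal M_r)\ge\mathcal M_r-\mathcal M_{r-1},\]
with equality for units. From the values at $r=0,1$ we get $\mathcal M_r(u)=-q^{1-r}/w$. The sequence $\mathcal M_r(\Phi u^{-m})$ equals $\deg a$ for $r\ll0$, so it is nondecreasing. This gives
\begin{equation}\label{eq:jensen}
\deg a\le\mathcal M_r(\Phi)+mq^{1-r}/w,\qquad\mathcal M_{-2}(\Phi)\le\mathcal M_0(\Phi)-mq(q+1).
\end{equation}

On the ball of radius $q^i\ge1$ around $0$ we have $\log|j|_B=q^{i+1}$, and these balls represent all vertices modulo $\GL_2(A)$. Hence $\log|j|_B\le q^{r+1}$ on balls of radius $q^{-r}\le1$. By integrality over $\C_\infty[j]$, we have $\log|\Phi|_B\le3n\log|j|_B$ for all $B$ and all our $\Phi$, once $n$ is large. In particular $\deg a\le3nq$ if $m<0$.

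Let $m\ge0$ and $r=2\deg N+2$. The matrix $\gamma$ carries the vertex of radius $q^2$ around $0$ to the vertex $B$ of radius $q^{-r}$ around $1/N$. By \eqref{eq:jensen}, $\log|\Phi|_B\le3nq-mq(q+1)$. This ball has weight $q^{1-r}$ in $\mathcal M_r$. So
\[ \deg a\le3nq^{r+1}-mq^{1-r}\bigl(q(q+1)-1/w\bigr)\le3nq^{r+1}-mq^{-r}.\]
As $\deg a\ge0$, there are at most $4nq^{2r+1}$ possible values of $m$. For each of them, $a$ lies in a space of dimension at most $4nq^{r+1}$. Therefore $|\Xi|\le16q^{3r+2}=16q^8|N|^6$.
\end{proof}

\begin{lemma}\label{lem:double}
If $p\nmid N$ and $(\deg p,w)=1$, then
\[ |\sX(Np)/\Sigma(Np)|\ge|\sX(N)/\Sigma(N)|^2 .\]
\end{lemma}
\begin{proof}
Put $\alpha=\mat p001$. For $\chi_1,\chi_2\in\sX(N)$, the form $\Phi_1(z)\Phi_2(pz)$ shows that $\chi(\gamma)=\chi_1(\gamma)\chi_2(\alpha\gamma\alpha^{-1})$ lies in $\sX(Np)$. Suppose $\chi\in\Sigma(Np)$. It suffices to show that $\chi_1,\chi_2\in\Sigma(N)$. After changing $\chi_1$ by an element of $\Sigma(N)$, we have $\chi\mat***\delta=\leg\delta p^e$ for some $e$.

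Choose $x,y\in A$ with $px-Ny=1$. Put $\gamma_0=\mat1yN{px}$ and $\sigma=\mat\epsilon001$, where $\epsilon\in\F_q^\times$. Then $\gamma=\gamma_0\sigma\gamma_0^{-1}$ lies in $\Gamma_0(Np)$, and its lower right entry is $\epsilon$ modulo $p$. Since $p^{-1}\alpha\gamma_0\alpha\in\Gamma_0(N)$, both $\gamma$ and $\alpha\gamma\alpha^{-1}$ are conjugate to $\sigma$ in $\Gamma_0(N)$. Hence $\epsilon^{e\deg p}=\chi(\gamma)=\chi(\sigma)=1$. So $w\mid e$ and $\chi=1$.

The group $\Gamma=\{\gamma\in\SL_2(A[1/p])\mid\gamma\equiv\mat1*01\bmod N\}$ is the amalgam of $\Gamma^1(N)$ and $\alpha^{-1}\Gamma^1(N)\alpha$ over their intersection \cite[II.1.4]{Trees}. So $\chi_1$ and $\chi_2^{-1}$ glue to a character $\Gamma\to\F_q^\times$. Every subgroup of finite index in $\SL_2(A[1/p])$ is a congruence subgroup \cite{Serre}. Hence the character extends continuously to the closure of $\Gamma$ in $\prod_{p'\ne p}\SL_2(A_{p'})$. This closure is a product of local factors. Each factor either has only quotients of order dividing a power of $q$, or is generated by unipotent elements. So the character is trivial.
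\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ubd}]
Multiply $N$ successively by primes of degrees $w(\deg N+i)+1$, for $i=1,\dots,n$. The resulting level $N'$ has degree $O(n^2)$. If $\sX(N)\ne\Sigma(N)$, Lemma \ref{lem:double} gives $|\sX(N')|\ge2^{2^n}$. For large $n$ this contradicts Lemma \ref{lem:bound}.
\end{proof}

\subsection{End of the proof}
By Proposition \ref{prop:eis}, $f/\eta_r=\Phi^\ell$ for a holomorphic function $\Phi$ on $\fH$, a constant multiple of which is defined over $F_\infty$. The divisor of $\Phi$ is the pull-back of $Z$. If $\ell\mid q$, then $\Phi$ is a function on $X_{\C_\infty}$, because $r\in\Lambda_0$ and $\ell$-th roots are unique.

Let $\ell\nmid q$. Then $\Phi$ is a form of integral weight. Its character has finite order and takes values in $F_\infty^\times$, hence in $\F_q^\times$. The group $1+uA[[u]]$ is $\ell$-divisible, so Lemma \ref{lem:R} shows that a constant multiple of $\Phi$ lies in $R$. By Proposition \ref{prop:ubd} we can multiply $\Phi$ by an eta quotient so that its character becomes trivial. Its weight is then $wm$ for an integer $m$. We show that a further eta quotient makes the weight zero.

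If $N$ has a prime factor $p$ of odd degree, this follows because $G_p^w$ and $\Delta$ have trivial character and their weights have greatest common divisor $w$. Otherwise $\F_{q^2}^\times\subset\GL_2(\F_q)$ fixes a point of $\P^1(A/N)$. So $\fH\to Y$ is ramified with index $q+1$ at a point where $g$ has a simple zero. The orders of $\Phi$ and of the modular function $\Phi/g^m$ at this point are both divisible by $q+1$. Hence $q+1\mid m$, and we can use a power of $\Delta$.

In every case we obtain a function on $X_{\C_\infty}$ whose divisor on $Y$ is $Z$, and some power of which is a constant times an element of $F(X)$. As $C$ is \'etale over $F$, its divisor on $X$ is defined over $F$. That divisor is principal over $F$, because $\Pic(X)\to\Pic(X_{\C_\infty})$ is injective. Thus $Z$ is principal on $Y$, and Theorem \ref{thm:pic} is proved. \qed

\end{document}
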